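# The Exponential Price of an Unknown Variable Order

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of choosing the variable order of an ordered binary decision diagram (OBDD). We prove that it is NP-hard to distinguish decision trees that have a polynomial-size OBDD from those that need exponential size in every order. Conversely, if some unknown order gives width $w$, we construct an OBDD in randomized time $2^{O(w^4\log w)}$ times a polynomial. Under the randomized exponential time hypothesis, this is optimal up to the polynomial in the exponent. We also show that exact width minimization is NP-complete for a fixed constant width, and that minimizing an OBDD of size $N$ is NP-hard to approximate within $N^{1-\varepsilon}$. The algorithm and the last result extend to read-once oblivious algebraic branching programs.

## 1. Introduction

Let $f$ be a Boolean function of $n$ variables and let $S$ be a set of variables. The matrix $M_S(f)$ lists the values of $f$, with rows indexed by assignments to $S$ and columns by assignments to the other variables. Its rows are called *subfunctions*.

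For a variable order $\pi$, let $\operatorname{width}(f,\pi)$ be the largest number of distinct subfunctions at a prefix $S$ of $\pi$. This is the least width of a complete OBDD for $f$ in that order. Let $\operatorname{size}(f,\pi)$ be the number of nodes of the reduced OBDD, including sinks. Then [Weg]

$$\operatorname{width}(f,\pi)\le \operatorname{size}(f,\pi)\le (n+1)\operatorname{width}(f,\pi).$$

We write $\operatorname{width}(f)$ and $\operatorname{size}(f)$ for the minima over all orders.

The algebraic analogue of an OBDD is a *read-once oblivious algebraic branching program* (ROABP). An ROABP of width $w$ is an expression $u^{T}A_1(x_{\pi(1)})\cdots A_n(x_{\pi(n)})v$, where the $A_i$ are $w\times w$ matrices of univariate polynomials.

### Previous work

De Melo and de Oliveira Oliveira [MO] used second-order finite automata to show that width and size minimization of decision diagrams, even nondeterministic ones, are fixed-parameter tractable in the width when the order is fixed. When the order may vary, the best results we know of are the following.

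- Size minimization is NP-complete (Bollig and Wegener [BW]), and NP-hard to approximate within any constant factor (Sieling [Sie]).
- Width minimization is NP-hard when the width is unbounded (Bollig [Bol]).
- An optimal order can be found in time $2^{O(n)}$ (Friedman and Supowit [FS]).
- OBDDs can be learned from queries in polynomial time if the order is known (Gavaldà and Guijarro [GG]) or the width is two (Nakamura [Nak]).
- For ROABPs, Bhargava, Dutta, Ghosh and Tengse [BDGT] proved NP-hardness and gave an algorithm for generic inputs, which takes time exponential in $n$ in the worst case. Ramya and Shastri [RS] proved NP-hardness of constant-factor approximation.

### Results

**Theorem A (exponential gap).** There are a constant $c$ and an algorithm that, given a 3-CNF $\varphi$ of length $s$ and an integer $K\ge2$, outputs in time $(sK)^c$ a decision tree for a function $f$ and an order $\pi_0$ such that:

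1. $2^K\le\operatorname{size}(f,\pi_0)\le 2^K(sK)^c$;
2. if $\varphi$ is satisfiable, then $\operatorname{size}(f)\le(sK)^c$;
3. if $\varphi$ is unsatisfiable, then $\operatorname{width}(f)\ge2^K$.

Below, ETH is the exponential time hypothesis. Its randomized version gives the same conclusions for randomized algorithms.

**Corollary A′.** There are constants $\varepsilon,\delta,C>0$ for which the following hold.

1. Given $N$ in unary and a decision tree of size at most $N$, it is NP-hard to distinguish $\operatorname{size}(f)\le N$ from $\operatorname{size}(f)\ge2^{N^\varepsilon}$.
2. Under ETH, no polynomial-time algorithm, given an OBDD of size $N$, distinguishes $\operatorname{size}(f)\le(\log N)^C$ from $\operatorname{size}(f)\ge N/(\log N)^C$.
3. Put $w=\operatorname{width}(f)$. Under ETH, no algorithm converts every decision tree of size $N$ into an equivalent OBDD in time $2^{O(w^\delta)}N^{O(1)}$. Nor can OBDDs be learned in time $2^{O(w^\delta)}n^{O(1)}$ from membership and equivalence queries, with OBDDs in arbitrary orders as hypotheses.

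The next theorem matches the conversion bound in part 3, up to the power of $w$.

**Theorem B (fixed-parameter algorithm).** Let $w\ge2$. Let $F\in\mathbb Q[x_1,\dots,x_n]$ have individual degree at most $D$ and a width-$w$ ROABP in an unknown order. Given $w$, $D$ and an evaluation oracle for $F$, a randomized algorithm finds, with probability at least $2/3$, an order $\pi$ such that:

1. $F$ has an ROABP of width $2^{O(w^4\log w)}$ in the order $\pi$;
2. if $F$ is the multilinear extension of a Boolean function $f$, then $\operatorname{width}(f,\pi)\le2^{O(w^4\log w)}$.

The running time is $2^{O(w\log w)}$ times a polynomial in $n$, $D$ and the bit length of the oracle's answers.

In particular, from a decision tree or OBDD of size $N$ with $\operatorname{width}(f)\le w$, one can construct an OBDD of width $2^{O(w^4\log w)}$ in time $2^{O(w^4\log w)}(N+n)^{O(1)}$.

Exact minimization is hard even for constant width. So the theorem of [MO] does not extend to reordering unless P = NP.

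**Theorem C (constant width).** There are constants $w_0,W_0$ such that it is NP-complete to decide, given a complete OBDD of width at most $W_0$, whether $\operatorname{width}(f)\le w_0$.

The last theorem applies to many models at once.

**Theorem D (optimal inapproximability).** For every $0<\varepsilon<1/2$, given an OBDD of size $N$, it is NP-hard to distinguish the following cases.

- **Yes:** $\operatorname{size}(f)\le N^\varepsilon$.
- **No:** every rooted binary tree whose leaves are the variables has a node, with leaf set $S$, such that $M_S(f)$ contains an identity submatrix of order at least $N^{1-\varepsilon}$.

An identity submatrix bounds both the rank and the rectangle cover number from below. So in the No case, size $N^{1-\varepsilon}$ is needed, in every order, by OBDDs, nondeterministic OBDDs and ROABPs over any field. By the standard bounds, size $\Omega(N^{1-\varepsilon})$ is also needed by tree tensor networks [CS] and by structured DNNFs, including sentential decision diagrams [PD].

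The proof of Theorem A is elementary and does not use the PCP theorem. It also gives polynomial-factor NP-hardness for the minimum-weight satisfying assignment of a monotone circuit (Corollary 2). The best previous factor we know of for that problem is $2^{\log^{1-o(1)}m}$, for circuits of size $m$ [ABMP, DS].

## 2. Conventions

Logarithms have base 2. A variable is *read* at a prefix if it belongs to that prefix. We use three simple facts.

**Selectors.** Let $g_1,\dots,g_m$ be functions on a common variable set, which we call *tests*. Their *selector function* has $\lceil\log m\rceil$ additional variables. It equals $g_j$ when these encode $j$, and $0$ on unused codes. If the selector variables come first, its width is at most $2m$ times the largest width of a test.

Fixing variables passes to a submatrix of $M_S$. Hence a lower bound for one test, or for a restriction of it, also holds for the selector function.

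**Equality tests.** For a matching on the variables, the *equality test* requires the two ends of each edge to be equal. If $S$ cuts $c$ edges, then $M_S$ has at most $2^c+1$ distinct rows and contains an identity submatrix of order $2^c$.

**Changing to a known order.** Given a decision tree or OBDD for $f$ and an order $\pi$, the OBDD in the order $\pi$ can be built level by level. Equality of subfunctions is testable in polynomial time, so this takes time polynomial in the input size and $\operatorname{width}(f,\pi)$.

## 3. The exponential gap

Consider a monotone circuit whose inputs are partitioned into *groups*. The *load* of an assignment is the largest number of true inputs in one group. The load of the circuit is the least load of a satisfying assignment.

We first show that load is hard to approximate. We then construct a function whose optimal width is roughly $2^{\text{load}}$.

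### 3.1 A monotone circuit that checks fingerprints

Take a Subset Sum instance with positive integers $a_1,\dots,a_n$ and target $t$. Let $L$ be the bit length of $t+\sum_i a_i$. Fix $K\ge 2$, and let $P$ consist of the first $8nK^2L$ primes.

The circuit has an input $y(i,q,v)$ for each $i\in[n]$, $q\in P$ and $v\in\mathbb Z_q$. Its intended meaning is that the $i$-th partial sum is $v$ modulo $q$. The inputs with the same $(i,q)$ form a group.

For $p,q\in P$, $u\in\mathbb Z_p$ and $v\in\mathbb Z_q$, define

$$
\begin{aligned}
R_0(p,u,q,v)&=[u=0\text{ and }v=0],\\
E_i(p,u,q,v)&=R_{i-1}(p,u,q,v)\ \vee\ R_{i-1}(p,u-a_i,q,v-a_i),\\
T_i(p,u)&=\bigwedge_{q\in P}\ \bigvee_{v\in\mathbb Z_q}\big(E_i(p,u,q,v)\wedge y(i,q,v)\big),\\
R_i(p,u,q,v)&=E_i(p,u,q,v)\wedge T_i(p,u).
\end{aligned}
$$

The output is $\bigwedge_{p\in P}T_n(p,t\bmod p)$. This circuit is monotone, and can be built in time polynomial in $n$, $L$ and $K$.

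Given an assignment, call a prime $q$ *light* if every group $(i,q)$ has fewer than $K$ true inputs.

**Lemma 1.** If the Subset Sum instance is solvable, the circuit has a satisfying assignment with exactly one true input per group. If some satisfying assignment makes at least half of the primes light, the instance is solvable.

*Proof.* Let $\sigma_0=0,\sigma_1,\dots,\sigma_n=t$ be the partial sums of a solution. Make exactly the inputs $y(i,q,\sigma_i\bmod q)$ true. By induction, all gates $R_i(p,\sigma_i\bmod p,q,\sigma_i\bmod q)$ are true. Hence the output is true.

For the converse, fix a satisfying assignment with at least half of the primes light. We construct sets of light primes $P_0\supseteq\dots\supseteq P_n$ and sets $X_i$ of fewer than $K$ subset sums of $a_1,\dots,a_i$, with the following property.

> $(*)$ If $p,q\in P_i$ and $R_i(p,u,q,v)$ is true, then some $x\in X_i$ satisfies $x\equiv u\pmod p$ and $x\equiv v\pmod q$.

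Let $P_0$ be the set of all light primes and let $X_0=\{0\}$. At step $i$, put $X'=X_{i-1}\cup(X_{i-1}+a_i)$. By $(*)$, every true gate $E_i(p,u,q,v)$ with $p,q\in P_{i-1}$ has a *witness* in $X'$, meaning an element with residues $u$ and $v$.

Obtain $P_i$ from $P_{i-1}$ by deleting every prime that divides a difference of two distinct elements of $X'\cup\{t\}$. There are fewer than $2K^2$ such pairs, so fewer than $2K^2L$ primes are deleted. Since $|P_0|\ge4nK^2L$, the set $P_i$ is nonempty. Choose $q_i\in P_i$ and set

$$X_i=\{x\in X': y(i,q_i,x\bmod q_i)\text{ is true}\}.$$

The prime $q_i$ is light and separates the elements of $X'$, so $|X_i|<K$.

Suppose that $p\in P_i$ and $T_i(p,u)$ is true. The conjunct for $q_i$ supplies a true $E_i$ gate whose witness lies in $X_i$. Thus

$$\text{some }x\in X_i\text{ satisfies }x\equiv u\pmod p. \tag{1}$$

Now suppose that $R_i(p,u,q,v)$ is true, with $p,q\in P_i$. The gate $E_i(p,u,q,v)$ has a witness $x'\in X'$, and (1) gives $x\in X_i$ with $x\equiv x'\pmod p$. Since $p$ separates $X'$, we have $x'=x$. This proves $(*)$.

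Finally, take $p\in P_n$. The gate $T_n(p,t\bmod p)$ is true, so (1) gives $x\in X_n$ with $x\equiv t\pmod p$. By the definition of $P_n$, we have $x=t$. ∎

**Corollary 2.** For some $\varepsilon>0$, it is NP-hard to approximate the minimum weight of a satisfying assignment of a monotone circuit of size $m$ within a factor $m^\varepsilon$.

*Proof.* A solvable instance gives weight at most $n|P|$. For an unsolvable instance, every satisfying assignment has weight greater than $K|P|/2$. Take $K=2n^2L$. The gap is then $nL$, and the circuit has size $(nL)^{O(1)}$. ∎

Marx [Mar] earlier used hashing inside monotone circuits to prove parameterized inapproximability. For our purpose it is essential that the circuit size is polynomial in $K$.

### 3.2 From load to width

**Lemma 3.** Let $C$ be a monotone circuit with grouped inputs, $m$ nodes, fan-in two and no constants, whose output $o$ is a gate. In polynomial time one can construct a decision tree for a function $f$ such that:

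1. $\operatorname{width}(f)\ge2^{\operatorname{load}(C)}$;
2. from any satisfying assignment of load $\mu$, one can compute in polynomial time an order $\pi$ with $2^\mu\le\operatorname{width}(f,\pi)\le2^\mu m^{O(1)}$.

*Proof.* Put $\ell=2\lceil\log m\rceil$, so that $2^\ell\ge m\ell$. A *word* is a list of $\ell$ fresh variables, interpreted as an address. Each node $v$ receives a block $B_v$ of variables. The block consists of one word if $v$ is an input, and of $m$ words if $v$ is a gate.

An OR gate $v=u\vee u'$ has one *requirement*, $(v;u,u')$. An AND gate $v=u\wedge u'$ has two, $(v;u,u)$ and $(v;u',u')$. We use two kinds of tests, both returning $0$ when an address is out of range.

- For each requirement $(v;u,u')$, each word $\alpha$ of $u$ and each word $\alpha'$ of $u'$, a *gate test* returns $[\alpha=\alpha']\wedge B_v[\alpha]$. Here $B_v[\alpha]$ is the variable of $B_v$ at address $\alpha$.
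- For each group and each word $\alpha$ of $o$, a *group test* returns the parity of the block of the $\alpha$-th input in that group.

Let $f$ be the selector function of these $O(m^3)$ tests. It has a decision tree of depth $O(\log m)$, and hence of polynomial size.

*Proof of part 2.* Read the selector first. Then read the blocks of the true nodes in topological order, with inputs first. Finish with the blocks of the false nodes in topological order.

For each requirement $(v;u,u')$, at least one of $B_u,B_{u'}$ precedes $B_v$. A gate test therefore needs to remember only the read bits of $\alpha,\alpha'$ and one bit of $B_v$. Its width is at most $2^{2\ell+1}$.

Consider a group test. Until $\alpha$ is fully read, at most $\mu$ blocks of the group have been touched. It suffices to remember their partial parities and the read bits of $\alpha$. Afterwards it suffices to remember $\alpha$ and one parity. This proves the upper bound.

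Just before $B_o$, the test for a group with $\mu$ true inputs has at least $2^\mu$ subfunctions. This proves the lower bound.

*Proof of part 1.* Suppose some order has width less than $2^{\operatorname{load}(C)}$, and hence less than $2^m$. Call a node *active* at a prefix if the number of its read variables is at least its number of words. An inactive node has a completely unread word.

Let $v$ be an active gate with a requirement $(v;u,u')$. We claim that $u$ or $u'$ is active. Otherwise, choose unread words $\alpha$ of $u$ and $\alpha'$ of $u'$. By setting these words to a common address, the corresponding gate test can retrieve any of the at least $m$ read variables of $B_v$. It therefore has at least $2^m$ subfunctions, a contradiction.

By induction along the circuit, every active node is true under the assignment that makes exactly the active inputs true.

Consider the step at which $o$ becomes active. This step reads a variable of $B_o$, so it does not change the set of active inputs. These inputs satisfy $C$, so some group contains at least $\operatorname{load}(C)$ of them. Just before this step, $o$ has an unread word $\alpha$.

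The prefix controls the parities of the active inputs of that group independently, and the group test for $\alpha$ can retrieve each of them. This gives at least $2^{\operatorname{load}(C)}$ subfunctions, a contradiction. ∎

### 3.3 Proofs of Theorem A and Corollary A′

Reduce $\varphi$ to Subset Sum and build the circuit $C$ of §3.1. Add a new group of inputs $z_1,\dots,z_K$ and put

$$C'=C\vee(z_1\wedge\dots\wedge z_K).$$

Eliminate constants and convert to fan-in two. By Lemma 1, $C'$ has load $1$ if $\varphi$ is satisfiable and load $K$ otherwise. Apply Lemma 3, and obtain $\pi_0$ from the assignment that makes exactly the $z_j$ true. This proves Theorem A. ∎

For part 1 of the corollary, take $K=s$ and $N=s^{2c}$.

ETH rules out deciding satisfiability in time $2^{O(\sqrt s)}$ [IPZ]. For part 2, take $K=\lceil\sqrt s\rceil$ and build the OBDD in the order $\pi_0$, in time $2^{O(\sqrt s)}$. Its size $N$ satisfies $sK\le(\log N)^3$. Theorem A gives the stated gap with $C=3c$.

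For part 3, take $K=s$ and $\delta=1/(4c)$. If $\varphi$ is satisfiable, either proposed algorithm produces an equivalent OBDD within $2^{O(\sqrt s)}$ steps. If $\varphi$ is unsatisfiable and $s$ is large, no OBDD that small exists. A decision tree can be compared with an OBDD in polynomial time, leaf by leaf, and a counterexample found if they differ. So we can answer all queries and check the output, which decides satisfiability in time $2^{O(\sqrt s)}$. ∎

## 4. Finding an order

We replace the number of subfunctions by the cut-rank of a single $n\times n$ matrix. Cut-rank is submodular, and this makes it possible to optimize.

### 4.1 The logarithmic Hessian

Let $F\ne0$ have a width-$w$ ROABP in some order. Define the symmetric matrix

$$H_{ij}=F\,\partial_i\partial_jF-\partial_iF\,\partial_jF=F^2\,\partial_i\partial_j\log F.$$

For a set $S$ of variables, let $h(S)$ be the rank of $H[S,\overline S]$ over the field of rational functions. Write $x$ for the variables in $S$ and $y$ for the others.

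Let $r(S)$ be the dimension of the span of the coefficients of $F$, viewed as a polynomial in $y$. By Nisan's theorem [Nis], the least ROABP width in a given order is the maximum of $r(S)$ over its prefixes.

We use the following standard consequence of the Jacobian criterion; compare the faithful maps of [BMS].

**Lemma 4.** Let $\Phi$ be a tuple of rational functions over $\mathbb C$ whose Jacobian has rank $d$. One can fix all but $d$ variables to generic constants so that the restricted tuple satisfies exactly the same polynomial relations as $\Phi$.

*Proof.* Keep the variables of a nonzero $d\times d$ minor of the Jacobian. Fix the others so that this minor and all denominators remain nonzero. By the Jacobian criterion, both tuples have transcendence degree $d$. Their ideals of relations are thus prime ideals of the same dimension, and one contains the other. So they are equal. ∎

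**Lemma 5.** For every $S$ we have $h(S)\le r(S)$. Conversely, put $e=(h(S)+1)w^2$. Then $r(S)\le w^{2e}$. If $F$ is the multilinear extension of a Boolean function $f$, then $M_S(f)$ has at most $2^{O(e\log e)}$ distinct rows.

*Proof.* Write $F=\sum_{k=1}^{r(S)}p_k(x)q_k(y)$. For $i\in S$ and $j\notin S$,

$$H_{ij}=\sum_k(F\,\partial_ip_k-p_k\,\partial_iF)\,\partial_jq_k .$$

Hence $h(S)\le r(S)$.

*A bound on the derivatives.* Put $d=h(S)$, and fix a point $a$ with $F(a,y)\ne0$. We claim that

$$\dim\operatorname{span}\{\partial_iF(a,y):i\in S\}\le e. \tag{2}$$

The tuple $(\partial_iF(a,y)/F(a,y))_{i\in S}$ has Jacobian $H[S,\overline S](a,y)/F(a,y)^2$, which has rank at most $d$. By Lemma 4, we can fix all but at most $d$ of the $y$-variables without changing the dimension in (2).

After these substitutions, the ROABP consists of at most $d$ variable matrices and at most $d+1$ runs of constant matrices. Differentiating in $x_i$ before substituting changes only the product of the run containing $x_i$. The whole expression is linear in that $w\times w$ product. So the derivatives belonging to one run span a space of dimension at most $w^2$. This proves (2).

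*The rank bound.* Let $\Phi(x)$ be the tuple of coefficients of $F$ as a polynomial in $y$. By (2), its Jacobian has rank at most $e$. Lemma 4 gives a restriction to at most $e$ of the $x$-variables that preserves all polynomial relations of $\Phi$.

Each restricted coefficient is a linear combination of products that take one entry from the matrix of each remaining $x$-variable. There are at most $w^{2e}$ such products, so $r(S)\le w^{2e}$.

*The Boolean bound.* We first recall that every function on a set of $N$ points in a Boolean cube agrees with a polynomial of degree at most $\log N$. To see this, split the set by a nonconstant coordinate $z$. Replacing $z$ by $1-z$ if necessary, assume that at most half of the points have $z=1$. By induction, interpolate the function by $p_0$ on the points with $z=0$, and interpolate the error by $p_1$ on the points with $z=1$. Then $p_0+zp_1$ works.

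Now let $\Psi(x)=(F(x,b))_b$, where $b$ ranges over the Boolean assignments to $y$. Its entries are linear combinations of those of $\Phi$. The same restriction therefore preserves its polynomial relations.

The $N$ distinct rows of $M_S(f)$ are Boolean points in the image of $\Psi$. Interpolate their $N$ indicator functions and compose with $\Psi$. This gives $N$ linearly independent polynomials in $x$, and they remain independent after the restriction.

Since $\Psi$ is multilinear, the restricted polynomials have individual degree at most $\log N$ in at most $e$ variables. Therefore $N\le(1+\log N)^e$, which gives $\log N=O(e\log e)$. ∎

### 4.2 Ordering a matrix by cut-rank

For a symmetric rational matrix $H$ indexed by $U$, put $\lambda(X)=\operatorname{rank}H[X,U\setminus X]$. This function is symmetric and submodular [OS], and it changes by at most one when an element is added. In particular, $\lambda(X\cup Y)$ and $\lambda(X\setminus Y)$ are at most $\lambda(X)+\lambda(Y)$.

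The *width* of an order with respect to a set function is the largest value on a prefix. For cut-rank over a fixed finite field, an exact fixed-parameter algorithm is known [JKO]. We need an algorithm over $\mathbb Q$. We use the fact that submodular functions can be minimized in polynomial time [GLS].

The next lemma is a special case of a result of Nagamochi [Nag]. We include a short proof.

**Lemma 6.** Let $g$ be a nonnegative integer submodular function on a set $T$ of size $m$. Suppose that $g(\emptyset)=g(T)=0$ and that adding an element changes $g$ by at most one. For $k\ge1$, an order of width at most $k$, if one exists, can be found with $m^{O(k)}$ steps and evaluations of $g$.

*Proof.* Call an interval $[A,C]$ of subsets *tight with value $c$* if $g(A)=g(C)=c$ and $g\ge c$ throughout it. We recursively seek a chain from $A$ to $C$ that adds one element at a time and has all values at most $k$. We start with $[\emptyset,T]$. If $c>k$, reject. Otherwise, accept if $|C\setminus A|\le1$.

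Suppose that some $M$ with $A\subsetneq M\subsetneq C$ has value $c$. This can be tested by submodular minimization. For every $Q\in[A,C]$, submodularity gives $g(Q\cap M)\le g(Q)$ and $g(Q\cup M)\le g(Q)$. So a suitable chain exists if and only if suitable chains exist in both tight intervals $[A,M]$ and $[M,C]$. Split the problem accordingly.

If there is no such $M$, then $[A\cup\{u\},C\setminus\{v\}]$ is tight with value $c+1$ for all distinct $u,v\in C\setminus A$. Try all these pairs.

Repeated splitting produces at most $m$ intervals, and each makes at most $m^2$ calls with the next value. The bound follows. ∎

We now apply Lemma 6 to a small random sample. Sampling is used in a similar way to find balanced separators in [FM].

**Lemma 7.** Suppose that a symmetric rational $n\times n$ matrix has an order of cut-rank width at most $k$, where $k\ge2$. With probability at least $0.99$, one can find an order of width at most $k(6k+2)$, in time $2^{O(k\log k)}$ times a polynomial in the input length.

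*Proof.* Put $q=\lceil n^{1/k}\rceil$. Consider a principal submatrix indexed by a set $U$ with $|U|\ge2$, and let $\lambda$ be its cut-rank function. It also has an order of width at most $k$. We construct an ordered partition of $U$ such that:

- each part is a singleton or has size at most $|U|/q$;
- each initial union of parts has $\lambda\le3k+1$.

*Cells.* Take disjoint $A,B\subseteq U$ with $|A|=|B|=c\le2k+1$ and $H[A,B]$ nonsingular, allowing $c=0$. On the interval $[A,U\setminus B]$, the minimum of $\lambda$ is $c$, and it is attained at $A$. By submodularity, the minimizers form a family $\mathcal L(A,B)$ closed under union and intersection.

Call two elements of $U$ equivalent if no member of $\mathcal L(A,B)$ separates them. Call the equivalence classes *cells*. Over all choices of $A$ and $B$ there are $n^{O(k)}$ cells. Hence a random sample $T\subseteq U$ of $O(kq\log n)$ elements meets every cell larger than $|U|/q$, except with probability at most $1/(100n)$. Assume that it does.

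*Ordering the sample.* For $Y\subseteq T$, put

$$g(Y)=\min\{\lambda(X):X\subseteq U,\ X\cap T=Y\}.$$

This function can be evaluated in polynomial time. It inherits from $\lambda$ the hypotheses of Lemma 6 and an order of width at most $k$. Find such an order $t_1,\dots,t_m$.

For $0\le i\le m$, let $X_i$ be the smallest minimizer for $Y=\{t_1,\dots,t_i\}$. By submodularity, $X_i\cap X_{i+1}$ is also a minimizer for that $Y$ when $i<m$. Thus $\emptyset=X_0\subseteq\dots\subseteq X_m$. Put $X_{m+1}=U$. All these sets have $\lambda\le k$.

*Filling the gaps.* For each $1\le i\le m+1$, put $Z=X_i\setminus(X_{i-1}\cup T)$. The set $X_i\setminus X_{i-1}$ contains at most one sampled element, so $\lambda(Z)\le2k+1$. Choose a nonsingular submatrix $H[A,B]$ of order $\lambda(Z)$, with $A\subseteq Z$ and $B\subseteq U\setminus Z$.

Both $A$ and $Z$ belong to $\mathcal L(A,B)$. Use submodular minimization to find a maximal chain from $A$ to $Z$ in this family. The difference of consecutive members $X\subset X'$ is a cell. Indeed, if a member $Y$ separated two of its elements, then $(X\cup Y)\cap X'$ would refine the chain. These cells avoid $T$, so they have size at most $|U|/q$.

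After $X_{i-1}$, list the elements of $A$ singly, then these cells, and then $t_i$ if $i\le m$. Each initial union is either $X_i$ or of the form $X_{i-1}\cup Y$ with $\lambda(Y)\le2k+1$. This gives the required partition.

*Recursion.* Order each part $P$ recursively, using the principal submatrix $H[P,P]$. Let $X$ be the union of the parts before $P$, and let $Y\subseteq P$. Splitting the cut matrix into three submatrices gives

$$\lambda(X\cup Y)\le\lambda(X)+\lambda(X\cup P)+\operatorname{rank}H[Y,P\setminus Y].$$

So each level of recursion adds at most $6k+2$ to the width. There are at most $k$ levels, because $q^k\ge n$, and there are at most $n$ nontrivial calls.

Each call takes time $(kq\log n)^{O(k)}$ times a polynomial. The claimed bound follows from $q^k\le2^kn$ and $(\ln n)^k\le k!\,n$. ∎

### 4.3 Proof of Theorem B

If $F=0$, every order works. Otherwise, choose a random point $a$ with coordinates in $\{1,\dots,2^{n+7}n^2D\}$. Compute $H(a)$ by univariate and bivariate interpolation.

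Every minor of $H$ has degree at most $2n^2D$. By the Schwartz–Zippel lemma and a union bound, with probability at least $63/64$ the cut-rank of $H(a)$ equals $h(S)$ for every $S$.

By Lemma 5, the unknown order has cut-rank width at most $w$. Lemma 7 finds an order in which every prefix has $h(S)=O(w^2)$. Applying Lemma 5 with $e=O(w^4)$ proves both width bounds.

For the last assertion, a complete width-$w$ OBDD with transition matrices $A_{i,0},A_{i,1}$ gives a width-$w$ ROABP for the multilinear extension, with matrices $(1-x)A_{i,0}+xA_{i,1}$. This extension can be evaluated bottom-up on any decision tree or OBDD for $f$. Once the order is found, build the OBDD as in §2. ∎

## 5. Exact minimization at constant width

We prove Theorem C. Membership in NP follows from §2. For hardness, we first encode Bin Packing as a scheduling problem with four locks.

### 5.1 Scheduling with four locks

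Bin Packing asks whether items of positive sizes $s_1,\dots,s_n$ fit into $b$ bins of capacity $B$. It is NP-complete even with numbers written in unary [GJ]. By scaling, assume that $B$ and all $s_i$ are multiples of $n$.

There are four locks, $c_0,c_1,c_2$ and $*$. A *process* is a sequence of *events*, each acquiring or releasing a lock.

A *walk of length $t$* first acquires $c_0$. In step $i=1,\dots,t$, it acquires $c_{i\bmod3}$ and then releases $c_{(i-1)\bmod3}$. Finally it releases $c_{t\bmod3}$. Its *position* is the index $i$ of its latest acquisition, initially $0$.

The processes are as follows.

- Job $i$ acquires $*$, performs a walk of length $3s_i$, and releases $*$.
- The master performs a walk of length $3Bb+1$. After step $3Bj+1$, for each $j=0,\dots,b$, it performs a *checkpoint*: it acquires and releases $*$.

The *precedence constraints* require each process to run in order, and all jobs to run between the first and last checkpoints. A *schedule* is an order of the events that obeys these constraints and never has a lock held twice at once.

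**Lemma 8.** A schedule exists if and only if the items can be packed.

*Proof.* Given a packing, run the jobs of one bin between each two consecutive checkpoints. Start a job when the master holds only $c_1$. Then alternate a master step with a job step. The job finishes after $3s_i$ master steps, when the master again holds only $c_1$. The master performs any unused steps alone.

Conversely, take a schedule. The lock $*$ forces the jobs to run one at a time, each between two consecutive checkpoints. While a job walks, its position and the master's are never congruent modulo 3. Their difference changes by one at a time, so it stays within two consecutive integers. The master therefore advances by at least $3s_i-1$ during job $i$.

The jobs between two consecutive checkpoints thus satisfy $\sum(3s_i-1)\le3B$. So $\sum s_i\le B+n/3$, and divisibility by $n$ gives $\sum s_i\le B$. ∎

### 5.2 From schedules to orders

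Let $L$ be a large constant and put $M=200L$. Give each event $v$ a block $x_v$ of $M$ variables, indexed by $\mathbb Z_M$ and divided into 200 segments of length $L$.

For sets $U,V$ of events and $\sigma\in\mathbb Z_M$, define

$$P_{U,V,\sigma}=\bigoplus_{v\in V}x_v[\sigma+|x_U|],$$

where $|x_U|$ counts the ones in the blocks of $U$. For each $\sigma$, we use four *precedence tests*.

1. $P_{U,V,\sigma}$, where $U$ consists of the last event of the first checkpoint and $V$ of the first events of all jobs.
2. $P_{U,V,\sigma}$, where $U$ consists of the last events of all jobs and $V$ of the first event of the last checkpoint.
3. The XOR of $P_{\{u\},\{v\},\sigma}$ over all pairs of consecutive events $u,v$ of a process, with $u$ in an odd place.
4. The same XOR with $u$ in an even place.

For each lock and each $j\in[200]$, we also use a *lock test*. For every acquisition $u$ of that lock and its matching release $v$, it requires the $j$-th segments of $x_u$ and $x_v$ to be equal.

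Let $f$ be the selector function of these $m=4M+800$ tests. Put

$$w_0=2m\max(2M^2,\,2^L+1),$$

and choose $L$ large enough that $w_0<2^{1.6L}$.

**The input OBDD.** Read the selector, and then the blocks process by process. For tests 1 and 2, it suffices to remember a sum modulo $M$ and the bitwise XOR of the read parts of the blocks of $V$. Every other test has at most one partly read pair of blocks. So we can construct in polynomial time a complete OBDD for $f$ whose width is bounded by a constant $W_0$.

**A schedule gives width at most $w_0$.** Read the selector, and then the blocks in schedule order. At most two processes are in progress at a time. Each precedence test needs at most two sums modulo $M$ and one parity bit. Each lock test has at most one partly read pair of blocks, so it has width at most $2^L+1$.

**Width at most $w_0$ gives a schedule.** Fix such an order, and regard its prefixes as times. Let $\beta(v)$ be the first time at which $M/10$ variables of $x_v$ are read. Let $\gamma(v)$ be the first time at which fewer than $M/10$ remain unread. Then $\beta(v)<\gamma(v)$.

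Suppose that one of the precedence tests links $u$ to $v$. We claim that $\gamma(u)<\beta(v)$. Otherwise, at time $\beta(v)$ at least $M/10$ variables of $x_u$ are unread. Set all other blocks, and the read variables of $x_u$, to zero. The test becomes $x_v[\sigma+|x_u|]$.

The unread variables of $x_u$ can now select any position in a window of length $M/10$ starting at $\sigma$. By averaging, for some $\sigma$ this window contains at least $M/100=2L$ read positions of $x_v$. This gives at least $2^{2L}>w_0$ subfunctions, which proves the claim.

Place each acquisition $v$ at time $\gamma(v)$ and each release $v$ at time $\beta(v)$. By the claim, this order of events obeys all precedence constraints.

Suppose that a lock is held twice at some time. Each of the two acquisition–release pairs then has more than $0.8M$ positions that are read in the acquisition block and unread in the release block. So one of the 200 tests for that lock has more than $1.6M/200=1.6L$ cut equalities. This contradicts $w_0<2^{1.6L}$.

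We have obtained a schedule, and Theorem C follows from Lemma 8. ∎

## 6. Inapproximability for all structured models

We prove Theorem D with an ordered variant of the long code of [BGS]. We use the following form of the PCP and parallel repetition theorems [ALMSS, Raz].

> **Label Cover.** For every $K$ there are two constant-size alphabets for which the following problem is NP-hard. The input is a bipartite graph, with one alphabet for each side, and a surjection $\rho_{uv}:\Sigma_u\to\Sigma_v$ for each edge from a left vertex $u$ to a right vertex $v$. A labeling $a$ satisfies this edge if $\rho_{uv}(a_u)=a_v$. Distinguish instances where some labeling satisfies every edge from those where every labeling satisfies less than a $1/K^2$ fraction.

### 6.1 Construction

Fix $K\ge6$. Let $\sigma$ be the larger alphabet size and put $R=100K^2\sigma$. Give each vertex $u$ a grid $G_u=[R]^{\Sigma_u}$. Make two kinds of identifications.

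- For each edge $uv$, identify $y\in G_v$ with $y\circ\rho_{uv}\in G_u$.
- For each $c\in[R]$, identify the constant vectors with value $c$ in all grids.

Call the equivalence classes *points*, and call the $R$ classes of constant vectors *diagonal points*. The *palette* of a vector is its set of coordinate values. By surjectivity, identified vectors have the same palette.

Give each point a block of $\ell$ Boolean variables, where $\ell$ is even and is chosen below. For each grid, form the following matchings on the variables.

**Type 1.** Choose $K$ pairs of vectors in the grid such that:

- the vectors of each pair represent different points and differ in exactly one coordinate, called the pair's *direction*;
- the $K$ directions are distinct;
- vectors in different pairs have disjoint palettes.

For every pair, match the two blocks position by position.

**Type 2.** Fix a decomposition of the complete graph on $[\ell]$ into $\ell-1$ perfect matchings. Choose one of them and $2K^2$ distinct points of the grid. Put a copy of the matching inside each chosen block.

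Let $f$ be the selector function of the equality tests of all these matchings. For a Label Cover instance of size $s$, the number $m$ of tests and the number $n$ of variables are both $O_K(s\ell)$. Choose $\ell=O_K(\log s)$ with $2^\ell\ge4m(n+1)$.

Consider any order that starts with the selector and keeps each block contiguous. A prefix cuts at most $K\ell$ edges of a Type 1 matching and at most $\ell/2$ edges of a Type 2 matching. So we can construct in polynomial time an OBDD for $f$ of size

$$N\le2^{(K+1)\ell}.$$

### 6.2 Completeness

Let $a$ satisfy every edge. Assign to $y\in G_u$ the value $y(a_u)$. Identified vectors receive the same value. Order the blocks by value, breaking ties arbitrarily.

For each prefix there is a $c$ such that all blocks of value below $c$ are read and all blocks of value above $c$ are unread. Consider a Type 1 matching in $G_u$. At most one pair has direction $a_u$. In every other pair, both points have the same value, so its edges can be cut only if that value is $c$. By disjointness of palettes, there is at most one such pair.

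Thus at most $2\ell$ edges are cut, and $\operatorname{size}(f)\le2^{3\ell}$.

### 6.3 Soundness

Suppose that every labeling satisfies less than a $1/K^2$ fraction of the edges. Every binary tree on the variables has a node whose leaf set $S$ contains between one third and two thirds of the $R\ell$ variables of the diagonal points. We claim that $S$ cuts at least $(K-2)\ell$ edges of some matching. Assume that it does not.

Call a point *mixed* if the fraction of its block in $S$ lies strictly between $1/K$ and $1-1/K$. Color every other point $1$ if most of its block is in $S$, and $0$ otherwise.

In a mixed block, $S$ separates at least $\ell^2/(2K)$ pairs of variables. If a grid had $2K^2$ mixed points, averaging would give a Type 2 matching with more than $K\ell$ cut edges. So each grid has fewer than $2K^2$ mixed points.

In $G_u$, take a maximal family of oppositely colored pairs of vectors such that each pair differs in one coordinate, the directions are distinct, and different pairs have disjoint palettes. Each pair contributes at least $(1-2/K)\ell$ cut edges. By our assumption, the family has fewer than $K$ pairs.

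Let $J_u$ be its set of directions. Let $D_u$ be the union of its palettes and the palettes of the mixed points of $G_u$. Then $|J_u|<K$ and $|D_u|\le4K^2\sigma$. Every vector of $([R]\setminus D_u)^{\Sigma_u}$ is colored. By maximality, the color on this subgrid depends only on the coordinates in $J_u$.

By the choice of $S$, each color occurs on at least

$$R/3-R/K-2K^2>8K^2\sigma$$

diagonal points.

Now take an edge $uv$ and put $E=[R]\setminus(D_u\cup D_v)$. The subgrid $E^{\Sigma_v}$ contains diagonal points of both colors, so its coloring is not constant. This coloring depends only on the coordinates in $J_v$. Because $y$ is identified with $y\circ\rho_{uv}$, it also depends only on the coordinates in $\rho_{uv}(J_u)$.

A function on a product set that is determined by each of two disjoint sets of coordinates is constant. Therefore

$$\rho_{uv}(J_u)\cap J_v\ne\emptyset .$$

Choosing each label uniformly from $J_u$ now satisfies every edge with probability at least $1/K^2$. This is a contradiction, and the claim follows. Hence $M_S(f)$ contains an identity submatrix of order $2^{(K-2)\ell}$.

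### 6.4 The gap

If the constructed OBDD has size $N<2^{(K-2)\ell}$, then the Label Cover instance is not a No instance, and we output a fixed Yes instance. Otherwise, the two bounds satisfy

$$2^{3\ell}\le N^{3/(K-2)}\qquad\text{and}\qquad 2^{(K-2)\ell}\ge N^{(K-2)/(K+1)}.$$

Taking $K$ large enough proves Theorem D. ∎

## 7. Open questions

The powers of $w$ in Corollary A′ and Theorem B do not match. We also do not know whether the exponential gap of Theorem A holds for ROABPs. Finally, Theorem B evaluates the multilinear extension at non-Boolean points. It leaves open whether OBDDs of every constant width can be learned in polynomial time from Boolean membership and equivalence queries when the order is unknown.

## References

- [ABMP] M. Alekhnovich, S. Buss, S. Moran, T. Pitassi. Minimum propositional proof length is NP-hard to linearly approximate. *J. Symbolic Logic* 66, 2001.
- [ALMSS] S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy. Proof verification and the hardness of approximation problems. *J. ACM* 45, 1998.
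- [BDGT] V. Bhargava, P. Dutta, S. Ghosh, A. Tengse. The complexity of order-finding for ROABPs. arXiv:2411.18981.
- [BGS] M. Bellare, O. Goldreich, M. Sudan. Free bits, PCPs, and nonapproximability: towards tight results. *SIAM J. Comput.* 27, 1998.
- [BMS] M. Beecken, J. Mittmann, N. Saxena. Algebraic independence and blackbox identity testing. *Inf. Comput.* 222, 2013.
- [Bol] B. Bollig. On the minimization of (complete) ordered binary decision diagrams. ECCC TR14-167.
- [BW] B. Bollig, I. Wegener. Improving the variable ordering of OBDDs is NP-complete. *IEEE Trans. Computers* 45, 1996.
- [CS] A. de Colnet, S. Szeider. Factor rank: a canonical algebraic generalization of tree decision diagrams. arXiv:2611.10842.
- [DS] I. Dinur, S. Safra. On the hardness of approximating label-cover. *Inf. Process. Lett.* 89, 2004.
- [FM] U. Feige, M. Mahdian. Finding small balanced separators. STOC 2006.
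- [FS] S. Friedman, K. Supowit. Finding the optimal variable ordering for binary decision diagrams. *IEEE Trans. Computers* 39, 1990.
- [GG] R. Gavaldà, D. Guijarro. Learning ordered binary decision diagrams. ALT 1995.
- [GJ] M. Garey, D. Johnson. *Computers and Intractability*. Freeman, 1979.
- [GLS] M. Grötschel, L. Lovász, A. Schrijver. The ellipsoid method and its consequences in combinatorial optimization. *Combinatorica* 1, 1981.
- [IPZ] R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63, 2001.
- [JKO] J. Jeong, E. J. Kim, S. Oum. The "art of trellis decoding" is fixed-parameter tractable. *IEEE Trans. Inf. Theory* 63, 2017.
- [Mar] D. Marx. Completely inapproximable monotone and antimonotone parameterized problems. *J. Comput. Syst. Sci.* 79, 2013.
- [MO] A. A. de Melo, M. de Oliveira Oliveira. Second-order finite automata. arXiv:2108.12751.
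- [Nag] H. Nagamochi. Linear layouts in submodular systems. ISAAC 2012.
- [Nak] A. Nakamura. Query learning of bounded-width OBDDs. *Theoret. Comput. Sci.* 241, 2000.
- [Nis] N. Nisan. Lower bounds for non-commutative computation. STOC 1991.
- [OS] S. Oum, P. Seymour. Approximating clique-width and branch-width. *J. Combin. Theory B* 96, 2006.
- [PD] T. Pipatsrisawat, A. Darwiche. A lower bound on the size of decomposable negation normal form. AAAI 2010.
- [Raz] R. Raz. A parallel repetition theorem. *SIAM J. Comput.* 27, 1998.
- [RS] C. Ramya, P. Shastri. On the hardness of order finding and equivalence testing for ROABPs. arXiv:2509.13238.
- [Sie] D. Sieling. The nonapproximability of OBDD minimization. *Inf. Comput.* 172, 2002.
- [Weg] I. Wegener. *Branching Programs and Binary Decision Diagrams*. SIAM, 2000.
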